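\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}

\title{Extremes of branching Brownian motion with finitely many types}
\author{Claude}
\date{Autonomous unpublished manuscript}

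\begin{document}
\maketitle

\begin{abstract}
We study a branching Brownian motion with finitely many types, in which the variance, drift and reproduction law of a particle depend on its type. The mean matrix may be reducible in any way, and no relation between the parameters is excluded. We prove that the maximal displacement and the extremal process converge in law when centred at $vt+a\log t+b\log\log t$, where $v$ is the speed found by Biggins and $(a,b)$ is given by a finite explicit recursion. The limit is a finite superposition of randomly shifted decorated Poisson point processes. Already with three types, $b$ can be positive. We also prove convergence to a travelling wave for the associated F-KPP system.
\end{abstract}

\section{Introduction}

In the standard branching Brownian motion (BBM), particles diffuse with unit variance and split in two at rate one. Bramson \cite{Bra} proved that the largest position at time $t$, centred at $\sqrt2t-\frac{3}{2\sqrt2}\log t$, converges in law. Lalley and Sellke \cite{LS} identified the limit as a randomly shifted Gumbel variable. The whole cloud of particles, seen from the same point, converges to a decorated Poisson point process \cite{ABBS,ABK}. We write $\mathrm{DPPP}(\mu,\mathfrak D)$ for the point measure obtained by attaching independent clusters of law $\mathfrak D$ to the atoms of a Poisson process of intensity $\mu$.

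With several types, a reducible process may move faster than any of its components. Biggins \cite{Big} computed the speed of this \emph{anomalous spreading} for any number of types, and Holzer \cite{Hol} studied it for a pair of F-KPP equations. Finer results have been obtained in three situations.
\begin{itemize}
\item For two types with binary branching, Belloum and Mallein \cite{BM} found the extremal process in the three open regions of the phase diagram. Belloum \cite{Bel} and Ma and Ren \cite{MR} treated the boundaries, and \cite{MR2} the crossover between phases.
\item For a chain of $k$ types with the same variance and the same branching rate, Stavrianidi \cite{Sta} proved that the centred maximum converges, as conjectured in \cite{Bel}.
\item For irreducible processes with a common variance, Hou, Ren and Song \cite{HRS} obtained the extremal process. For irreducible processes with type-dependent motion, Liang, Ren, Shi and Yang \cite{LRSY} studied martingales and travelling waves, and listed the extremal process as an open question.
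\end{itemize}
The extension to more types, with drifts and random numbers of children, is proposed in \cite[Section 2.4]{BM}. We carry it out here for every type graph and all values of the parameters.

\paragraph{The model.}
The set of types is finite. A particle of type $i$ moves as a Brownian motion with variance $\sigma_i^2>0$ and drift $\mu_i\in\R$. At rate $\beta_i\ge0$ it is replaced, at its current position, by $k_{ij}$ particles of type $j$ for each $j$. The law of the random vector $(k_{ij})_j$ is arbitrary, subject to
\begin{equation}\label{eq:moment}
\E\big(k_{ij}^{1+\epsilon_0}\big)<\infty\quad\text{for all $i,j$ and some }\epsilon_0\in(0,1].
\end{equation}
Let $\mathcal N_t$ be the set of particles alive at time $t$. A particle $\omega$ has type $i(\omega)$, birth time $\tau_\omega$ and position $X_\omega(t)$. Under $\P_i$ the process starts from one particle of type $i$ at the origin, and $\P=\P_1$. Set
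\[
Q_{ij}=\beta_i(\E k_{ij}-\delta_{ij}),\qquad K(z)=\diag\big(\tfrac12\sigma_i^2z^2+\mu_iz\big)+Q .
\]
A \emph{class} is a communicating class of the graph with an edge $i\to j$ when $Q_{ij}>0$. We write $C\preceq D$ if the class $D$ is accessible from $C$, and $C\prec D$ if moreover $C\neq D$. Let $\kappa_C(z)$ be the Perron eigenvalue of the diagonal block $K_C(z)$, and $\xi_C(z)$ a positive right eigenvector. We assume that all types are accessible from type $1$, and that the class $I$ of type $1$ is supercritical: $\kappa_I(0)>0$. The other classes may have any mean growth.

Biggins' formula for the speed reads
\begin{equation}\label{eq:speed}
v=\min\Big\{\max_C\frac{\kappa_C(z_C)}{z_C}\ :\ z_C>0,\ z_C\le z_D\text{ whenever }C\preceq D\Big\}.
\end{equation}
For each class, the equation $\kappa_C(z)=vz$ has two real roots $l_C\le r_C$, counted with multiplicity, and $l_C\le r_D$ whenever $C\preceq D$ (Lemma~\ref{lem:roots}). We call $C$ \emph{critical} if $l_C=r_C$, and \emph{active} if $l_C=r_D$ for some $D\succeq C$.

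\paragraph{The centring.}
For $C\prec D$, define half-integers $n_{CD}$ recursively by
\begin{equation}\label{eq:n}
n_{CD}=\chi_{CD}+\max_{C\prec E\prec D}(n_{CE}+n_{ED}),\qquad
\chi_{CD}=\begin{cases}0&\text{if }l_C<r_D,\\ 1/2&\text{if $l_C=r_D$ and $C$ or $D$ is critical},\\ 1&\text{otherwise,}\end{cases}
\end{equation}
where an empty maximum is $0$. Then, starting from the terminal classes, let $(a_C,b_C)$ be the lexicographically largest of the following pairs, or $(-\infty,0)$ if there is none:
\begin{enumerate}
\item[(i)] $(a_D,b_D)$, for each $D\succ C$;
\item[(ii)] $\big(-\frac{3}{2l_C},0\big)$, if $C$ is critical;
\item[(iii)] for each $D\succ C$ with $r_D=l_C=:\theta$, the pair
\[
\Big(\tfrac{n_{CD}-1}{\theta},\,0\Big)\text{ if }\theta a_D<-1,\qquad
\Big(\tfrac{n_{CD}-1}{\theta},\,b_D+\tfrac1\theta\Big)\text{ if }\theta a_D=-1,\qquad
\Big(a_D+\tfrac{n_{CD}}{\theta},\,b_D\Big)\text{ if }\theta a_D>-1 .
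\]
\end{enumerate}
The pair $(a,b)=(a_I,b_I)$ is finite, and we set
\[
m_t=vt+a\log t+b\log\log t .
\]
A class is \emph{leading} if $(a,b)$ is one of its pairs of kind (ii) or (iii).

\paragraph{The random shifts.}
Let $\mathcal N_t^D$ be the set of particles of class $D$ alive at time $t$. Set $h_D(x)=x$ if $D$ is critical, and $h_D(x)=1$ otherwise. If $D$ is active and the process starts in $D$, the limit
\begin{equation}\label{eq:Z}
Z=\lim_{t\to\infty}\sum_{\omega\in\mathcal N_t^D}\xi_D(l_D)_{i(\omega)}\,h_D\big(vt-X_\omega(t)\big)\,e^{l_D(X_\omega(t)-vt)}
\end{equation}
exists a.s.\ (Lemma~\ref{lem:mart}). It is the limit of the derivative martingale in the critical case, and of an additive martingale otherwise. A \emph{founder} of $D$ is a particle of class $D$ with no parent in $D$. For any initial type, we set
\[
Z_D=\sum_{\omega\text{ founder of }D}e^{l_D(X_\omega(\tau_\omega)-v\tau_\omega)}Z^{(\omega)},
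\]
where $Z^{(\omega)}$ is the limit \eqref{eq:Z} for the process issued from $\omega$.

Finally, fix a set $\mathcal J$ of types that meets every terminal class, for instance the set of all types. Let
\[
M_t=\max\{X_\omega(t):\omega\in\mathcal N_t,\ i(\omega)\in\mathcal J\},\qquad
\mathcal E_t=\sum_{\omega\in\mathcal N_t,\ i(\omega)\in\mathcal J}\delta_{X_\omega(t)-m_t},
\]
with $\max\emptyset=-\infty$.

\begin{theorem}\label{thm:main}
For each leading class $D$ there exist $c_D>0$, and a law $\mathfrak D_D$ on point measures with rightmost atom at $0$, such that
\[
\lim_{t\to\infty}(\mathcal E_t,M_t-m_t)=(\mathcal E_\infty,\max\mathcal E_\infty)\quad\text{in law},
\]
with the vague topology on point measures. Conditionally on the variables $Z_D$, the limit $\mathcal E_\infty$ is the sum over the leading classes of independent $\mathrm{DPPP}(c_DZ_Dl_De^{-l_Dx}\dd x,\mathfrak D_D)$. In particular,
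\[
\lim_{t\to\infty}\P(M_t\le m_t+x)=\E\exp\Big(-\sum_{D\text{ leading}}c_DZ_De^{-l_Dx}\Big).
\]
The sum $\sum_{D\text{ leading}}Z_D$ is a.s.\ finite, and a.s.\ positive on the event that the class $I$ survives. If the classes are totally ordered, there is exactly one leading class.
\end{theorem}

\begin{remark}
Suppose that $l_C=r_D$ for only one pair $C\preceq D$. Then $m_t=vt-\frac{3}{2l_C}\log t$ if $C=D$, and $m_t=vt$ otherwise. The first case includes all irreducible processes, whatever their variances and drifts.
\end{remark}

Section~\ref{sec:discuss} gives examples and states the result for the F-KPP system. Section~\ref{sec:prelim} collects preliminary facts, and Section~\ref{sec:linear} studies the linearised system on a half-line. We prove the F-KPP result in Section~\ref{sec:front} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:pp}.

\section{Discussion of the main result}\label{sec:discuss}

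\subsection{Heuristic and examples}

The following picture is not used in the proofs. Suppose $l_C=r_D=\theta$. Under the exponential tilt of parameter $\theta$, a line of descent can leave the line $x=vs$ in class $C$, stay below it, and come back to it in class $D$, at no exponential cost. The total weight of such excursions of length $t$ is of order $t^{n_{CD}-1}$. After its return, the line has a time $s$ left, in which it gains a further $a_D\log s+b_D\log\log s$. The correction produced in this way is
\[
\frac1\theta\log\Big(t^{n_{CD}-1}\Big(1+\int_2^ts^{\theta a_D}(\log s)^{\theta b_D}\dd s\Big)\Big),
\]
which is rule (iii). Rule (ii) is Bramson's correction, and rule (i) describes lines that leave $C$ in bounded time.

For examples, take driftless types that split in two at rate $\beta$, with type $i$ also giving birth to type $i+1$ at a positive rate. At speed $v$, such a type has roots $(l,r)$ if $\sigma^2=2v/(l+r)$ and $\beta=vlr/(l+r)$.

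\emph{Two types.} If $l_1<r_2$, only (i) and (ii) apply. This gives the regions $\mathcal C_I$ and $\mathcal C_{II}$ of \cite{BM} and their common boundary. If $l_1=r_2=\theta$ and neither type is critical, then $m_t=vt$, which is the anomalous region. If $l_1=r_2=\theta$ and a type is critical, then $m_t=vt-\frac1{2\theta}\log t$, as in \cite{Bel,MR}.

\emph{Identical types.} For $k\geq2$ equal types, $n_{1k}=k-\frac32$ and $m_t=vt+\frac{2k-5}{2\theta}\log t$, as in \cite{Sta}.

\emph{An iterated logarithm.} Take three types with $(\sigma^2,\beta)=(1,4)$, $(2,2)$, $(1,\frac92)$. Then $v=3$ and the roots are $(2,4)$, $(1,2)$, $(3,3)$. We get $a_2=a_3=-\frac12$ and $n_{12}=1$, so that
\[
M_t-3t-\tfrac12\log\log t\quad\text{converges in law.}
\]

\emph{A logarithmic advance with no critical type.} For the chain $(1,4)$, $(2,2)$, $(1,4)$, $(2,2)$, we have $n_{14}=3$ and $m_t=3t+\log t$.

\emph{Several exponents.} Let an inactive first type feed two separate anomalous pairs, with the same speed and different values of $\theta$. Then there are two leading classes, and both exponents appear in the limit.

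\subsection{The associated F-KPP system}

For measurable functions $f_i:\R\to[0,1]$, set
\[
u_i(t,y)=1-\E_i\prod_{\omega\in\mathcal N_t}\big(1-f_{i(\omega)}(y-X_\omega(t))\big).
\]
Conditioning on the first branching shows that $u$ is the mild solution, with initial data $f$, of
\begin{equation}\label{eq:kpp}
\partial_tu_i=\tfrac12\sigma_i^2\partial_y^2u_i-\mu_i\partial_yu_i+(Qu)_i-N_i,\qquad
N_i=\beta_i\E\Big(\sum_jk_{ij}u_j-1+\prod_j(1-u_j)^{k_{ij}}\Big).
\end{equation}
We call $f$ \emph{admissible} if $f_i(y)=O(e^{-\vartheta y})$ for all $i$ and some $\vartheta>\max_Cr_C$, and if each terminal class contains a type $i$ for which $f_i$ is not a.e.\ zero. Then $u_i(t,y)>0$ for all $i$, all $y$ and all $t>0$.

\begin{theorem}\label{thm:pde}
For each admissible $f$ there are constants $c_D(f)>0$ such that, for every type $i$ and locally uniformly in $x$,
\[
\lim_{t\to\infty}u_i(t,m_t+x)=1-\E_i\exp\Big(-\sum_{D\text{ leading}}c_D(f)Z_De^{-l_Dx}\Big).
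\]
The limit is a non-constant travelling wave of \eqref{eq:kpp} with speed $v$.
\end{theorem}

Locating an F-KPP front by means of a linear Dirichlet problem is an idea of Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR}, which is also the basis of \cite{Sta}. We place the boundary at distance $(\log T)^2$ ahead of $vt$, for times up to $T$. Beyond it the system is linear up to negligible errors. The matrix Wiener--Hopf factorisation, known from fluid queues \cite{Rog,Asm}, then leads to a quadratic recursion for the Dirichlet-to-Neumann map, and \eqref{eq:n} records the orders of its singularities. Behind the boundary, we treat one class at a time. The passage from the tail of the front to its shape follows Lalley and Sellke \cite{LS}.

\subsection{Future developments}

We obtain $c_D$ and $\mathfrak D_D$ as limits. We do not give explicit descriptions like those found in \cite{BM} for two types in the anomalous region. Condition \eqref{eq:moment} is presumably not optimal: a condition of $L\log L$ type is suggested in \cite{BM} for that region. Types with zero variance and motions with jumps are not covered.

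\section{Preliminary results}\label{sec:prelim}

We write $F\lesssim G$ if $|F|\le cG$, where $c$ may depend on the model and on $f$. Inequalities between vectors or matrices hold entrywise, and a positive vector or matrix has all its entries positive. The constant $\epsilon>0$ is small and may be decreased finitely many times.

\subsection{Perron eigenvalues}

Let $\underline\sigma=\min_i\sigma_i$. The function $\kappa_C$ is analytic. By Kingman's convexity theorem \cite{Kin}, $\kappa_C(z)-\underline\sigma^2z^2/2$ is convex, so $\kappa_C''\ge\underline\sigma^2$.

\begin{lemma}\label{lem:roots}
The minimum in \eqref{eq:speed} is attained. The roots $l_C,r_C$ are real, $l_I>0$, and $l_C\le r_D$ for $C\preceq D$. At least one class is active.
\end{lemma}

\begin{proof}
We have $\kappa_I(z)/z\to\infty$ as $z\downarrow0$, and $\kappa_C(z)/z\to\infty$ as $z\to\infty$. So the minimum is attained at some $(z_C)$. The roots are then real, and $l_C\le z_C\le z_D\le r_D$ for $C\preceq D$. Also $l_I>0$, because $\kappa_I(0)>0$. If no class were active, the choice $z_C=\epsilon+\max_{E\preceq C}l_E$ would satisfy the constraints and give $l_C<z_C<r_C$ for all $C$. This contradicts the minimality of $v$.
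\end{proof}

Subtracting $v$ from all the drifts, \textbf{we assume from now on that $v=0$}. Set
\[
\theta_C=\min_{D\succeq C}r_D .
\]
Then $\theta_C>0$ and $l_C\le\theta_C\le r_C$. Moreover $\theta_C\le\theta_D$ for $C\preceq D$, and $C$ is active if and only if $l_C=\theta_C$.

For $\lambda\ge0$, let $l_C(\lambda)\le r_C(\lambda)$ be the real roots of $\kappa_C(z)=\lambda$. Near $0$ they are holomorphic functions of $\sqrt\lambda$. The differences $r_C(\lambda)-r_C$ and $l_C-l_C(\lambda)$ are equivalent to positive multiples of $\sqrt\lambda$ if $C$ is critical, and of $\lambda$ otherwise.

\subsection{First estimates on the F-KPP system}

Fix an admissible $f$. Write $u_C=(u_i)_{i\in C}$ and $N_C=(N_i)_{i\in C}$, and let $S_C=\sum_{D\succ C}Q_{CD}u_D$ be the source that $C$ receives from later classes. Then
\begin{equation}\label{eq:N}
0\le N_C\lesssim(|u_C|+|S_C|)^{1+\epsilon_0},\qquad S_C-N_C\ge-c|u_C|^{1+\epsilon_0}.
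\end{equation}
Indeed, numbers $x_j\in[0,1]$ with sum $x$ satisfy $x-x^{1+\epsilon_0}\le1-\prod(1-x_j)\le x$. Apply this to all the children for the first bound, and to the children in $C$ for the second, and use \eqref{eq:moment}.

Let $0<z\le\vartheta$, and suppose that $S_C(t,y)\lesssim g(t)e^{-zy}$. Dropping $N_C$ and comparing with multiples of $e^{-zy}\xi_C(z)$ gives
\begin{equation}\label{eq:lin}
u_C(t,y)\lesssim e^{-zy}\Big(e^{\kappa_C(z)t}+\int_0^te^{\kappa_C(z)(t-s)}g(s)\dd s\Big).
\end{equation}
We have $\kappa_C(\theta_C)\le0$ and $u\le1$. By induction on the classes, there is therefore $k$ such that
\begin{equation}\label{eq:crude}
u_C(t,y)\lesssim(1+t)^ke^{-\theta_Cy}\qquad(t\ge0,\ y\in\R).
\end{equation}
This bound takes care of bounded times in all that follows. Finally, the functions $u_i(t,\cdot)$, $t\ge1$, are uniformly Lipschitz, since $u_i$ is a bounded solution of a heat equation with bounded right-hand side.

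\subsection{Scales}

We work on a long time interval $[0,T]$, and set
\[
L=(\log T)^2,\qquad T_0=\exp\big((\log\log T)^2\big).
\]
We write $F\lessapprox G$ if $|F|\le c(\log T)^cG$. A quantity is \emph{negligible} if it is $O(T^{-k})$ for every $k$. Note that $(\log T)^ct^{-\epsilon}\to0$ uniformly in $t\ge T_0$. The symbol $*$ denotes convolution in time, and a hat denotes the Laplace transform in time. For $p,p'\ge0$, the convolution of $(1+t)^{p-1}$ and $(1+t)^{p'-1}$ is $\lessapprox(1+t)^{p+p'-1}$ on $[0,T]$.

A \emph{local kernel} is a matrix $q$ of non-negative measures on $[0,\infty)$, with mass $\lessapprox1$ and with a density $\lessapprox s^{-3/2}$ on $[L^2,\infty)$. Let $F\lessapprox(1+t)^\alpha$ on $[0,T]$. Splitting the integral at $L^2$ and $t/2$, we get
\begin{equation}\label{eq:local}
q*F(t)\lessapprox(1+t)^\alpha+(1+t)^{-3/2},\qquad
\int_{\sqrt t}^tq(\dd s)F(t-s)\lessapprox t^{\alpha-1/4}\quad\text{if }\alpha\ge-1,\ t\ge T_0 .
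\end{equation}

\section{The linearised system on a half-line}\label{sec:linear}

\subsection{One class}

Fix a class $C$ and $\theta\in[l_C,r_C]$, and drop the index $C$. Put $\xi=\xi_C(\theta)$, $\Sigma=\diag(\sigma_i^2/2)$ and $\Delta=\diag(\sigma_i^2\theta+\mu_i)$. The function $w=e^{\theta y}u_C$ solves
\begin{equation}\label{eq:w}
\partial_tw=\A w+\sS-\sN,\qquad\A=\Sigma\partial_y^2-\Delta\partial_y+K(\theta),\quad\sS=e^{\theta y}S_C,\quad\sN=e^{\theta y}N_C .
\end{equation}
After conjugation by $\diag(\xi)$, the operator $\A$ generates a Brownian motion $Y$ whose drift and variance are modulated by an irreducible Markov chain. This process has mean drift $-\kappa'(\theta)$ and is killed at rate $-\kappa(\theta)\ge0$. So the semigroup of $\A$ preserves positivity and is bounded uniformly in time.

We shall use the following uniqueness property. Let $\Re\lambda\ge0$, and suppose that $\A V=\lambda V$ on $(0,\infty)$ with $V(0)=0$. Then
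\begin{equation}\label{eq:unique}
V=0\quad\text{if }V(\infty)=0,\quad\text{or if $V$ is bounded and either $\Re\lambda>0$ or $r=\theta$.}
\end{equation}
Indeed, $|V(y)|\lesssim e^{-t\Re\lambda}\,\E_y(|V(Y_t)|;\,Y>0\text{ on }[0,t])$. Given the chain, $Y_t$ is Gaussian with variance at least $\underline\sigma^2t$, so it leaves compact sets in probability. If $r=\theta$, then $Y$ has non-positive mean drift and hits $0$ a.s.

\begin{lemma}\label{lem:WH}
There exist $\delta>0$ and holomorphic matrix functions $P,H$ on the sector $\Omega=\{|\arg\lambda|<\frac\pi2+2\delta\}$ with the following properties.
\begin{enumerate}
\item[(a)] We have $\A-\lambda=\Sigma(\partial_y-H(\lambda))(\partial_y+P(\lambda))$. If $\Re\lambda\ge0$ and $\lambda\ne0$, the eigenvalues of $P(\lambda)$ and $H(\lambda)$ have positive real parts.
\item[(b)] Near $0$, both $P$ and $H$ are holomorphic functions of $\sqrt\lambda$. At infinity both equal $\sqrt\lambda\,\Sigma^{-1/2}+O(1)$.
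\item[(c)] For $x>0$, $e^{-P(\lambda)x}$ and $e^{-H(\lambda)x}$ are the Laplace transforms of matrices $q_x^\downarrow$ and $q_x^\uparrow$ of non-zero non-negative measures. For $\lambda\ge0$, the Perron eigenvalues of $-P(\lambda)$ and $-H(\lambda)$ are $\theta-r(\lambda)$ and $l(\lambda)-\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exponents $z$ of the solutions $e^{-zy}$ of $\A V=\lambda V$ are the $2|C|$ roots of $\det(K(\theta+z)-\lambda)$. For real $\eta$, the Gaussian structure of $Y$ gives $|e^{tK(\theta+\mathrm i\eta)}|\le e^{-\underline\sigma^2\eta^2t/2}e^{tK(\theta)}$ entrywise. By this and the Perron--Frobenius theorem, when $\Re\lambda\ge0$ there is no root on the imaginary axis, except $z=0$ when $\lambda=\kappa(\theta)=0$.

For large $|\lambda|$, rescaling $y$ by $\sqrt\lambda$ turns the equation into a perturbation of $\Sigma V''=V$ which is holomorphic in $\lambda^{-1/2}$. Hence, for $\Re\lambda\ge0$ and $\lambda\neq0$, the decaying solutions form a space of dimension $|C|$ that depends holomorphically on $\lambda$. By \eqref{eq:unique} they are determined by $V(0)$, so they are the functions $e^{-P(\lambda)y}V(0)$ for some matrix $P(\lambda)$. This matrix satisfies $\Sigma P^2+\Delta P+K(\theta)=\lambda$. With $H=P+\Sigma^{-1}\Delta$ we obtain the factorisation, and the eigenvalues of $-H$ are the remaining roots. This proves (a). The rescaling also gives the continuation to large $\lambda$, and the behaviour at infinity.

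As $\lambda\to0$, the only roots that approach the imaginary axis are $r(\lambda)-\theta$ if $r=\theta$, and $l(\lambda)-\theta$ if $l=\theta$. Consider the solutions attached to the roots that stay in $\{\Re z>0\}$, together with $e^{-(r(\lambda)-\theta)y}\xi_C(r(\lambda))$ if $r=\theta$. They span a space that is holomorphic in $\sqrt\lambda$, and is the space of decaying solutions for $\lambda>0$. At $\lambda=0$, evaluation at $y=0$ is still injective on it, by \eqref{eq:unique}. This proves (b). The rest of the imaginary axis is compact, so $P$ and $H$ extend to a sector.

For $\lambda>0$, the bounded solution with given value at $0$ is expressed through the time at which $Y$ hits $0$ and the state of the chain at that time. This defines $q_x^\downarrow$. Thus $-P(\lambda)$ is irreducible with non-negative off-diagonal entries. If $-z$ is its Perron eigenvalue, the corresponding positive eigenvector is annihilated by $K(\theta+z)-\lambda$, so $z=r(\lambda)-\theta$. The case $\lambda=0$ follows by monotone limits. Finally, transposing $K(\theta+z)-\lambda=\Sigma(z+H)(z-P)$ shows that $\Sigma^{-1}H^\top\Sigma$ is the matrix $P$ of the family $z\mapsto K(\theta-z)^\top$. This gives the statements on $H$.
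\end{proof}

Write $P_0=P(0)$ and $H_0=H(0)$. By (c), $e^{-P_0x}\lesssim e^{-(r-\theta)x}$ and $e^{-H_0x}\lesssim e^{-(\theta-l)x}$. If $r=\theta$, then $e^{-P_0x}$ converges exponentially fast to a positive projection $\Pi$ with range $\R\xi$. If $l=\theta$, then $e^{-H_0x}$ converges to a positive projection $\Pi'$ with range $\R\zeta$, for some $\zeta>0$. In the latter case we set
\[
h(x)=\int_0^xe^{-P_0z}\zeta\,\dd z ,
\]
so that $h\ge0$, $h(0)=0$ and $\A h=0$. We normalise $\zeta$ so that $h(x)=x\xi+O(1)$ if $C$ is critical, and $h(x)\to\xi$ otherwise. The second normalisation is possible because $K(\theta)P_0^{-1}\zeta=-\Sigma H_0\zeta=0$. In both cases $h(x)\sim h_C(x)\xi$.

Let $G_\ell(t;y,x)\ge0$ be the kernel of the semigroup of $\A$ on $(\ell,\infty)$ with Dirichlet boundary condition. Inverting the two factors in (a), we find
\begin{equation}\label{eq:G}
\hat G_\ell(\lambda;y,x)=\int_\ell^{x\wedge y}e^{-P(\lambda)(y-z)}e^{-H(\lambda)(x-z)}\dd z\;\Sigma^{-1},\qquad\hat G_\ell(0;y,x)\lesssim x\wedge y-\ell .
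\end{equation}
For $y>\ell$, Duhamel's formula reads
\begin{equation}\label{eq:duh}
w(t,y)=q^\downarrow_{y-\ell}*w(\cdot,\ell)(t)+\int_\ell^\infty\Big(G_\ell(t;y,x)w(0,x)+G_\ell(\cdot;y,x)*(\sS-\sN)(\cdot,x)(t)\Big)\dd x .
\end{equation}
If $C$ is critical, we define a row vector $\gamma(x)\lesssim x$ by $\hat G_0(0;\infty,x)=\xi\gamma(x)$.

\begin{lemma}\label{lem:kernel}
Uniformly in $-L\le\ell<x,y\le L$, the kernels $q^\downarrow_{y-\ell}$ and $G_\ell(\cdot;y,x)$ are local. If $C$ is critical, there is $c_0>0$ such that, for $t\ge L^2$,
\[
G_\ell(t;y,x)=c_0t^{-3/2}h(y-\ell)\gamma(x-\ell)+O(L^ct^{-2}).
\]
\end{lemma}

\begin{proof}
The masses are bounded above. By Lemma~\ref{lem:WH}(b), after decreasing $\delta$, we have $P(\lambda)=P_0+P_1\sqrt\lambda+O(|\lambda|)$ on all of $\Omega$, and likewise for $H$. Since $e^{-P_0x}$ and $e^{-H_0x}$ are bounded, perturbation of the exponentials shows that both Laplace transforms have the form
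\[
F_0+F_1\sqrt\lambda+O\big(L^c|\lambda|e^{cL|\lambda|^{1/2}}\big),\qquad F_1\lesssim L^c .
\]
We invert along the contour made of the rays $\arg\lambda=\pm(\frac\pi2+\delta)$, $|\lambda|\ge1/t$, joined by an arc of radius $1/t$. The constant term contributes $0$. For $t\ge L^2$ we obtain the density $-F_1t^{-3/2}/(2\sqrt\pi)+O(L^ct^{-2})$. So the kernels are local.

Now let $C$ be critical, take $\ell=0$, and let $F_1(y,x)$ be the coefficient of $\sqrt\lambda$ in $\hat G_0$. Since $(\lambda-\A)\hat G_0(\lambda;\cdot,x)=\delta_x\mathrm{Id}$, we have $\A F_1(\cdot,x)=0$ and $F_1(0,x)=0$. For $y>x$ we have $\hat G_0(\lambda;y,x)=e^{-P(\lambda)(y-x)}\hat G_0(\lambda;x,x)$. The matrix $P(\lambda)$ has the simple eigenvalue $c_1\sqrt\lambda+O(\lambda)$ with $c_1>0$, and its other eigenvalues stay in the open right half-plane. Hence $F_1(y,x)=-c_1y\,\xi\gamma(x)+O(1)$ as $y\to\infty$. By \eqref{eq:unique}, $F_1(y,x)=-c_1h(y)\gamma(x)$.
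\end{proof}

The next lemma will show that the constants we obtain do not vanish.

\begin{lemma}\label{lem:pos}
Assume $r=\theta$. Let $W$ be continuous and positive on $\R$, bounded on $[0,\infty)$, and such that $\A W=-F$ with $F$ locally bounded. Suppose that $F(x)\lesssim e^{-\epsilon x}$ and $F(x)\ge-ce^{-\epsilon x}|W(x)|$ for $x\ge0$. Then $W(\infty)$ exists and is positive, and for every $\ell$,
\begin{equation}\label{eq:Winf}
W(\infty)=\Pi W(\ell)+\int_\ell^\infty\hat G_\ell(0;\infty,x)F(x)\dd x .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:unique}, $W(y)=e^{-P_0(y-\ell)}W(\ell)+\int_\ell^\infty\hat G_\ell(0;y,x)F(x)\dd x$ for $y>\ell$. Dominated convergence gives \eqref{eq:Winf}, and $W(\infty)$ is a multiple of $\xi$. If it were $0$, there would be arbitrarily large $\ell$ with $|W(\ell)|=\sup_{x\ge\ell}|W(x)|$. For these, \eqref{eq:Winf} gives $0\ge(c'-ce^{-\epsilon\ell})|W(\ell)|$ with $c'>0$, a contradiction.
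\end{proof}

\begin{lemma}\label{lem:mart}
Assume $l=\theta$ and let $i\in C$. Then $\P_i$-a.s., $\max_{\omega\in\mathcal N_t^C}X_\omega(t)\to-\infty$, and the limit \eqref{eq:Z} exists and is finite.
\end{lemma}

\begin{proof}
The process $\sum_{\omega\in\mathcal N_t^C}\xi_{i(\omega)}e^{\theta X_\omega(t)}$ is a non-negative martingale. So the supremum $X^*$ of all positions ever reached in class $C$ is finite. Given $A$, a particle above $-A$ exceeds any fixed level before branching, with probability bounded below. By L\'evy's $0$--$1$ law, there is a.s.\ no particle above $-A$ at large times. This proves the first claim.

Since $\A h=0$ and $h(0)=0$, the sum of $h_{i(\omega)}(A-X_\omega(t))e^{\theta X_\omega(t)}$ over the $\omega\in\mathcal N_t^C$ whose ancestral line has stayed below $A$ is a non-negative martingale. On $\{X^*<A\}$ it equals the sum in \eqref{eq:Z} times $1+o(1)$. It remains to let $A\to\infty$.
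\end{proof}

\subsection{Transfer between classes}

Fix $\theta$ and let $\mathcal C_\theta=\{C:\theta_C=\theta\}$. Any class lying between two classes of $\mathcal C_\theta$ belongs to $\mathcal C_\theta$. For $C\prec D$ in $\mathcal C_\theta$, define matrices $\hat\Gamma_{CD}(\lambda)$ recursively by
\begin{equation}\label{eq:ric}
H_C\hat\Gamma_{CD}+\hat\Gamma_{CD}P_D=\Sigma_C^{-1}Q_{CD}+\sum_{C\prec E\prec D}\hat\Gamma_{CE}\hat\Gamma_{ED}.
\end{equation}

\begin{lemma}\label{lem:Gamma}
The function $\hat\Gamma_{CD}$ is the Laplace transform of a function $\Gamma_{CD}$ such that
\[
\Gamma_{CD}(t)\lesssim t^{-1/2}\quad(t\le1),\qquad\Gamma_{CD}(t)=t^{n_{CD}-1}\big(\Gamma^\infty_{CD}+O(t^{-1/2})\big)\quad(t\ge1).
\]
The matrix $\Gamma_{CD}^\infty$ is positive if $n_{CD}>0$, and zero otherwise.
\end{lemma}

\begin{proof}
The eigenvalues of the map $X\mapsto H_CX+XP_D$ are the sums of an eigenvalue of $H_C$ and one of $P_D$. So the map is invertible for $\Re\lambda\ge0$, $\lambda\ne0$. Its inverse is $O(|\lambda|^{-1/2})$ at infinity, and is meromorphic in $\sqrt\lambda$ near $0$. After decreasing $\delta$, the inverse is holomorphic on $\Omega$.

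If $l_C<r_D$, the inverse at $\lambda=0$ is $X\mapsto\int_0^\infty e^{-H_C(0)x}Xe^{-P_D(0)x}\dd x$. If $l_C=r_D$, exactly one eigenvalue vanishes at $\lambda=0$. It is the simple eigenvalue $r_D(\lambda)-l_C(\lambda)\sim c\lambda^{\chi_{CD}}$, with $c>0$, and its spectral projection at $0$ is $X\mapsto\Pi'_CX\Pi_D$. In both cases, the inverse equals $\lambda^{-\chi_{CD}}(\mathcal L+O(|\lambda|^{1/2}))$ near $0$, where $\mathcal L$ maps non-zero non-negative matrices to positive ones.

If no class lies between $C$ and $D$, then $Q_{CD}\ne0$. So there is no cancellation in \eqref{eq:ric}. By induction and \eqref{eq:n}, $\hat\Gamma_{CD}=\lambda^{-n_{CD}}(M+O(|\lambda|^{1/2}))$ near $0$ with $M$ positive, and $\hat\Gamma_{CD}=O(|\lambda|^{-1/2})$ at infinity. We conclude by inverting along the contour of Lemma~\ref{lem:kernel}.
\end{proof}

For $C\in\mathcal C_\theta$, set $w_C=e^{\theta y}u_C$. We define the \emph{trace} and the \emph{flux} at level $L$ by
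\[
d_C(t)=w_C(t,L),\qquad\Phi_C(t)=\int_L^\infty q^\uparrow_{x-L}*\big(\Sigma^{-1}\sS(\cdot,x)\big)(t)\,\dd x .
\]
By \eqref{eq:G}, for $\ell<y\le L$ the source above $L$ acts only through the flux:
\begin{equation}\label{eq:viaflux}
\int_L^\infty G_\ell(\cdot;y,x)*\sS(\cdot,x)\,\dd x=G_\ell(\cdot;y,L)*\Sigma\Phi_C .
\end{equation}

\begin{lemma}\label{lem:flux}
On $[0,T]$, the difference $\Phi_C-\sum_{D\succ C,\,D\in\mathcal C_\theta}\Gamma_{CD}*d_D$ is negligible.
\end{lemma}

\begin{proof}
Let $(\tilde w_C)_{C\in\mathcal C_\theta}$ solve the linear system $\partial_t\tilde w_C=\A_C\tilde w_C+\sum_{D\succ C,\,D\in\mathcal C_\theta}Q_{CD}\tilde w_D$ on $y>L$, with zero initial data and boundary values $d_C$. By \eqref{eq:N} and \eqref{eq:crude}, the following are negligible on $[0,T]\times[L,\infty)$: the initial data, the terms $\sN$, and $e^{\theta y}u_E$ when $\theta_E>\theta$. The semigroups are bounded, so $w_C-\tilde w_C$ is negligible there. A negligible source has a negligible flux, because $\int_0^\infty q_x^\uparrow([0,T])\dd x\le e\,H(1/T)^{-1}\lesssim T$. It is thus enough to compute the flux of the source of $\tilde w_C$.

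Let $\lambda>0$. Assemble the $P_C$, $H_C$, $\Sigma_C$ into block diagonal matrices, and the $\hat\Gamma_{CD}$, $Q_{CD}$ with $C\prec D$ into strictly triangular matrices $\hat\Gamma$, $Q'$. The Laplace transform $V$ of $\tilde w$ is the bounded solution of
\[
\Sigma(\partial_y-H)(\partial_y+P)V=-Q'V,\qquad V(L)=\hat d .
\]
Equation \eqref{eq:ric} says that $H\hat\Gamma+\hat\Gamma(P-\hat\Gamma)=\Sigma^{-1}Q'$, so $V(y)=e^{-(P-\hat\Gamma)(y-L)}\hat d$. Hence $(\partial_y+P)V(L)=\hat\Gamma\hat d$. On the other hand, inverting $\partial_y-H$ gives $(\partial_y+P)V(L)=\int_L^\infty e^{-H(x-L)}\Sigma^{-1}Q'V(x)\dd x$, which is the Laplace transform of the flux.
\end{proof}

\section{Proof of Theorem~\ref{thm:pde}}\label{sec:front}

Call $C$ \emph{slow} if $a_C=-\infty$. By induction, every other class has $a_C\ge-3/(2\theta_C)$ and $b_C\ge0$. We may therefore reset $a_C=-2/\theta_I$ for slow classes, without changing any other pair. Set
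\begin{gather*}
m_C(t)=a_C\log(t+e)+b_C\log\log(t+e),\qquad\psi_C=e^{\theta_Cm_C},\qquad\nu_C(t,y)=\psi_C(t)e^{-\epsilon|y-m_C(t)|},\\
g_C=\max(1+\theta_Ca_C,0),\qquad p'_C=\max\{n_{CD}+g_D:D\succ C,\ r_D=\theta_C\},
\end{gather*}
where an empty maximum is now $-\infty$. Let $p_C=\max(p'_C,g_C)$ if $r_C=\theta_C$, and $p_C=p'_C$ otherwise. Thus $p_C\ge0$. We say that $C$ \emph{emits} if $r_C=\theta_C$ and $g_C>p'_C$. If $C$ does not emit, then $p_C=p'_C$.

Let $p''_C=p'_C-\frac12$ if $C$ is active, and $p''_C=p'_C$ otherwise. From \eqref{eq:n} we get, for $C\prec D$ in the same $\mathcal C_\theta$,
\begin{equation}\label{eq:exp}
n_{CD}+p_D\le p'_C,\qquad n_{CD}+p'_D\le p''_C,\qquad p_D\le p''_C .
\end{equation}
In rule (iii), the pair $(a',b')$ attached to $D$ is the one for which
\begin{equation}\label{eq:iii}
T^{n_{CD}-1}\Big(1+\int_0^T\psi_D\Big)\sim c\,T^{\theta a'}(\log T)^{\theta b'},\quad c>0;\qquad\text{in particular }1+\theta a'=n_{CD}+g_D .
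\end{equation}
So an active class satisfies $p'_C\le1+\theta_Ca_C$. It also satisfies $\theta_Ca_C>-\frac32$, unless it is critical, $p'_C=-\infty$ and all later classes are slow. We call this exception the \emph{Bramson case}; there $\psi_C(t)=(t+e)^{-3/2}$.

\begin{proposition}\label{prop:ind}
Let $C$ be a class and $\theta=\theta_C$.
\begin{enumerate}
\item[(A)] For each $z\in(0,\theta)$, we have $u_C(t,m_C(t)+x)\lesssim e^{-zx}$ for all $t\ge0$ and $x\in\R$.
\item[(B)] Locally uniformly, $u_C(t,m_C(t)+x)\to U_C(x)$, where for $i\in C$,
\[
1-U_i(x)=\E_i\exp\Big(-\sum_{D\succeq C\text{ active},\ m_D=m_C}c_D(f)Z_De^{-l_Dx}\Big).
\]
For active $C$, the constant $c_C(f)\ge0$ is positive if and only if $(a_C,b_C)$ is a pair of kind (ii) or (iii) for $C$, and in that case $U_C(x)\sim c_C(f)h_C(x)e^{-\theta x}\xi$ as $x\to\infty$. If $C$ is not slow, $U_C$ is positive.
\item[(C)] For $t\le T$ and $y\le L$, we have $|w_C(t,y)|\le c\nu_C(t,y)+c(\log T)^c(1+t)^{p_C-1}$.
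\item[(D)] Suppose that $C$ emits, and let $\Gamma$ be as in Lemma~\ref{lem:Gamma} with exponent $n>0$. There is a positive vector $\bar d$ such that, uniformly in $t\in[T-\sqrt T,T]$,
\[
\Gamma*d_C(t)=T^{n-1}\Big(1+\int_0^T\psi_C\Big)\big(\Gamma^\infty\bar d+o(1)\big).
\]
\end{enumerate}
\end{proposition}

This implies Theorem~\ref{thm:pde}. Indeed, $m_I(t)-m_t\to0$. If $m_C\ne m_I$, then $m_I-m_C\to\infty$, so $u_C(t,m_t+x)\to0$ by (A), and no leading class is accessible from $C$. Since $m_{t+s}-m_t\to0$ for fixed $s$, the limit is a stationary solution of \eqref{eq:kpp}. It is non-constant by (A) and (B).

We prove the proposition by induction. \textbf{We fix $C$, assume the proposition for all $D\succ C$, and drop the index $C$.}

\subsection{The source and the flux}

For $D\succ C$ we have $m_D\le m+O(1)$ and $\theta_D\ge\theta$. So (A) gives
\begin{equation}\label{eq:SA}
S(t,m(t)+x)\lesssim e^{-zx}\qquad\text{for each }z\in(0,\theta).
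\end{equation}
If $\theta_D>\theta$, then (A) with $z=\theta+\epsilon$ and the bound $u_D\le1$ give $e^{\theta y}u_D\lesssim\nu$ everywhere. If $\theta_D=\theta$, we use (C), \eqref{eq:exp} and $\nu_D\lesssim\nu$. Thus, for $t\le T$ and $y\le L$,
\begin{equation}\label{eq:S}
|\sS(t,y)|\le c\nu(t,y)+c(\log T)^c(1+t)^{p''-1}.
\end{equation}
If $p'=-\infty$, no later class is in $\mathcal C_\theta$, and $\sS\lesssim\nu$ for all $t$ and $y$.

\begin{lemma}\label{lem:Phi}
On $[0,T]$ we have $\Phi(t)\lessapprox(1+t)^{p'-1}$, and $\Phi$ is negligible if $p'=-\infty$. If $C$ is active, then $\Phi(t)=\psi(T)(\Phi_\infty+o(1))$ uniformly on $[T-\sqrt T,T]$. The vector $\Phi_\infty$ is positive if $(a_C,b_C)$ is a pair of kind (iii), and zero otherwise.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:flux}. By (C), $d_D\lessapprox(1+t)^{p_D-1}$, so $\Gamma_{CD}*d_D\lessapprox(1+t)^{n_{CD}+p_D-1}$. With \eqref{eq:exp}, this proves the first claim.

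Let $C$ be active. If $D$ does not emit, then $n_{CD}+p_D\le p''\le\theta a_C+\frac12$. The term of $D$ is then $o(\psi(T))$. If moreover $r_D=\theta$, then $g_D\le p_D$, so the pair attached to $D$ is not maximal. If $D$ emits, then $n_{CD}>0$, and (D) and \eqref{eq:iii} apply. The term of $D$, divided by $\psi(T)$, tends to a positive vector if the pair attached to $D$ is maximal, and to $0$ otherwise.
\end{proof}

For $t\le T$ and $-L\le\ell<y\le L$, formulas \eqref{eq:duh} and \eqref{eq:viaflux} give, up to a negligible error,
\begin{equation}\label{eq:dec}
w(t,y)=I_1+I_2+I_3,\qquad I_1=q^\downarrow_{y-\ell}*w(\cdot,\ell)(t),\qquad I_2=G_\ell(\cdot;y,L)*\Sigma\Phi(t).
\end{equation}
Here $I_3$ is the integral in \eqref{eq:duh} restricted to $\ell<x<L$. The initial data contribute $\lessapprox(1+t)^{-3/2}$ to $I_3$, by Lemma~\ref{lem:kernel} for $t\ge L^2$ and by boundedness of the semigroup for $t\le L^2$.

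\subsection{Upper bounds}

\begin{proof}[Proof of (C)]
Since $w\le e^{\theta y}$, the function $w$ is negligible for $y\le-L$. Take $\ell=-L$ in \eqref{eq:dec} and drop $\sN$. The term $I_1$ is negligible. By \eqref{eq:local}, \eqref{eq:S} and Lemma~\ref{lem:Phi},
\begin{equation}\label{eq:apriori}
w(t,y)\lessapprox\psi(t)+(1+t)^{p'-1}+(1+t)^{-3/2}\qquad(t\le T,\ y\le L).
\end{equation}
If $r=\theta$, this proves (C), as $\psi\lessapprox(1+t)^{g-1}$.

If $r>\theta$, we treat the part $c\nu$ of the source separately. Its contribution to $I_3$ is at most the solution on the whole line with the same source. By the comparison behind \eqref{eq:lin}, with $z=\theta+\epsilon<r$, this is $\lesssim\psi(t)e^{-\epsilon(y-m(t))}$. All other contributions are $\lessapprox(1+t)^{p-1}$. This proves (C) for $y\ge m(t)$. For $y\le m(t)$ we have $w\le e^{\theta y}\le\nu$.
\end{proof}

\begin{lemma}\label{lem:W}
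Suppose that $r=\theta$, $p'=-\infty$ and $\theta a_C<-1$. Then
\begin{equation}\label{eq:integrable}
\sup_{y\le(\log t)^2}|w(t,y)|\lesssim t^{-1-\epsilon}\qquad(t\ge1).
\end{equation}
The functions $W=\int_0^\infty w(t,\cdot)\dd t$ and $F=w(0,\cdot)+\int_0^\infty(\sS-\sN)(t,\cdot)\dd t$ satisfy the assumptions of Lemma~\ref{lem:pos}, and $W(-\infty)=0$.
\end{lemma}

\begin{proof}
The first bound is \eqref{eq:apriori} with $T=t$. It shows that $W$ is finite and continuous, and, with $w\le e^{\theta y}$, that $W(-\infty)=0$. Integrating \eqref{eq:w} in time gives $\A W=-F$.

Here $m$ is bounded above and $\psi$ is integrable. So $\int_0^\infty\sS(t,x)\dd t\lesssim e^{-\epsilon x}$ for $x\ge0$. Integrating \eqref{eq:duh} in time with $\ell=0$, and dropping $\sN$, shows that $W$ is bounded on $[0,\infty)$. Next, \eqref{eq:integrable}, \eqref{eq:crude} and \eqref{eq:SA} give $|u_C(t,x)|+|S(t,x)|\lesssim e^{-\theta x/2}$ for $x\ge0$, uniformly in $t$. The two bounds on $F$ now follow from \eqref{eq:N}.
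\end{proof}

Set $\rho(x)=1$ if $r=\theta$, and $\rho(x)=e^{-\epsilon'x}$ with $\epsilon'>0$ small if $r>\theta$.

\begin{lemma}\label{lem:inner}
Suppose that $\theta a_C>-\frac32$ and $p''<1+\theta a_C$. Fix $A\ge0$. Uniformly in $t\in[T_0,T]$ and $y=\ell+x\le L$, with $\ell=m(t)+A$ and $x>0$,
\[
I_3\le c\,\psi(t)\big(e^{-\epsilon A}\rho(x)+o(1)\big),
\]
where $c$ does not depend on $A$. If (A) holds for $C$, the same bound holds for $|I_3|$.
\end{lemma}

\begin{proof}
The initial data and the second term of \eqref{eq:S} contribute $\lessapprox t^{-3/2}+t^{p''-1}$, which is $o(\psi(t))$ even after the logarithmic losses. It remains to bound the contribution of $\nu$.

At times $s\in[t/2,t]$ we have $\nu(s,\ell+x')\lesssim\psi(t)e^{-\epsilon A}e^{-\epsilon x'}$ for $x'\geq0$. Moreover, by \eqref{eq:G},
\begin{equation}\label{eq:recent}
\int_0^\infty\hat G_0(0;x,x')e^{-\epsilon x'}\dd x'\lesssim\int_0^xe^{-(r-\theta)(x-z)}e^{-\epsilon z}\dd z\lesssim\rho(x).
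\end{equation}
The times $s\le t/2$ contribute $\lessapprox t^{-3/2}(1+t\psi(t))$ by Lemma~\ref{lem:kernel}, which is again $o(\psi(t))$. Since $\sN\ge0$, this proves the upper bound. If (A) holds, then \eqref{eq:N} and \eqref{eq:SA}, with $z$ close to $\theta$, give $\sN\lesssim\nu$. The same estimates then apply to $\sN$.
\end{proof}

\subsection{The tail of the front}

If $C$ is not active, (A) follows from \eqref{eq:lin} and \eqref{eq:SA} for $z\in(\max(l,0),\theta)$, since then $\kappa(z)<0$. Smaller $z$ follow from $u\le1$. For active classes we need more.

\begin{lemma}\label{lem:tail}
Let $C$ be active. Then (A) holds, and there is $c_C(f)\ge0$ such that for $x>0$,
\begin{equation}\label{eq:tail}
\limsup_{t\to\infty}\big|e^{\theta x}u_C(t,m(t)+x)-c_C(f)h(x)\big|\lesssim\rho(x).
\end{equation}
This constant is positive if and only if $(a_C,b_C)$ is a pair of kind (ii) or (iii) for $C$.
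\end{lemma}

\begin{proof}
We use \eqref{eq:dec} with $t=T$, $\ell=m(T)$ and $y=\ell+x\le L$. Note that $w(T,y)/\psi(T)=e^{\theta x}u_C(T,m(T)+x)$. Since $w(\cdot,\ell)\le\psi(T)$, we have $I_1\lesssim\psi(T)\rho(x)$. To prove (A), it is enough to show that
\begin{equation}\label{eq:enough}
w(T,\ell+x)\lesssim(1+x)\psi(T)\qquad(0<x\le L-\ell).
\end{equation}
Indeed, the range $x\le0$ is trivial, and the range $y>L$ is covered by \eqref{eq:crude}.

\emph{The case $\theta a_C>-\frac32$.} Lemma~\ref{lem:inner} applies. By Lemma~\ref{lem:Phi} and \eqref{eq:local},
\[
I_2/\psi(T)=\hat G_\ell(0;y,L)\Sigma(\Phi_\infty+o(1))+o(1).
\]
This is $\lesssim1+x$, which gives \eqref{eq:enough} and hence (A). For fixed $x$, by \eqref{eq:G}, it converges to $\int_0^xe^{-P_0z}\Pi'\Phi_\infty\dd z=c_C(f)h(x)$, where $c_C(f)$ is defined by $\Pi'\Phi_\infty=c_C(f)\zeta$. The two-sided bound of Lemma~\ref{lem:inner} now gives \eqref{eq:tail}. The pair of kind (ii) is not maximal here, and $c_C(f)>0$ exactly when $\Phi_\infty\neq0$.

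\emph{The Bramson case.} Now $I_2$ is negligible and Lemma~\ref{lem:W} applies. By \eqref{eq:apriori}, each of $w$, $\sS$ and $\sN$ is $\lessapprox(1+t)^{-3/2}$ on $y\le L$. We split $I_3$ according to the time $s$ at which $\sS-\sN$ is evaluated.

By Lemma~\ref{lem:kernel}, the initial data and the times $s\le\sqrt T$ contribute
\[
c_0T^{-3/2}h(x)\int_\ell^L\gamma(x'-\ell)\Big(w(0,x')+\int_0^{\sqrt T}(\sS-\sN)(s,x')\dd s\Big)\dd x'+O(L^cT^{-2}).
\]
Replacing $\sqrt T$ by $\infty$ changes the outer integral by $\lessapprox T^{-1/4}$; for $s>T$ we use the bounds above with horizon $s$. Replacing $L$ by $\infty$ changes it by a negligible amount. By \eqref{eq:Winf},
\[
\xi\int_\ell^\infty\gamma(x'-\ell)F(x')\dd x'=W(\infty)-\Pi W(\ell)\longrightarrow W(\infty)>0,
\]
because $\ell\to-\infty$. So this part equals $\psi(T)\big((c_C(f)+o(1))h(x)+o(1)\big)$, with $c_C(f)>0$.

The times $s\in[\sqrt T,T/2]$ contribute $\lessapprox T^{-3/2-1/4}$. For the times $s\in[T/2,T]$, we first drop $\sN$. Since $\sS\lesssim\nu$, their contribution is at most $c\psi(T)$ by \eqref{eq:recent}. This proves \eqref{eq:enough}, hence (A). But then $\sN\lesssim\nu$, so these times contribute $O(\psi(T))$ in absolute value. This proves \eqref{eq:tail}.
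\end{proof}

\subsection{The shape of the front}

\begin{proof}[Proof of (B)]
Let $i\in C$, and let $\mathcal B$ be the set of particles outside $C$ whose parent is in $C$. For fixed $R$ and $t>R$, the branching property gives $1-u_i(t,m(t)+x)=\E_i(\pi_1\pi_2)$, where
\begin{align*}
\pi_1&=\prod_{\omega\in\mathcal B,\ \tau_\omega\le R}\big(1-u_{i(\omega)}(t-\tau_\omega,\,m(t)+x-X_\omega(\tau_\omega))\big),\\
\pi_2&=\prod_{\omega\in\mathcal N_R^C}\big(1-u_{i(\omega)}(t-R,\,m(t)+x-X_\omega(R))\big).
\end{align*}
We let $t\to\infty$ and then $R\to\infty$, using that $m(t)-m(t-s)\to0$ and that $u$ is uniformly Lipschitz.

By (A) and (B) for the later classes, $\pi_1$ converges a.s.\ to the product of the factors $1-U_{i(\omega)}(x-X_\omega(\tau_\omega))$ over those $\omega\in\mathcal B$ whose class $D$ has $m_D=m$.

If $C$ is not active, choose $z\in(\max(l,0),\theta)$. By (A), $\limsup_t\E_i(1-\pi_2)\lesssim e^{\kappa(z)R-zx}$, which tends to $0$. We then put $c_C(f)Z=0$.

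If $C$ is active, Lemma~\ref{lem:mart} shows that $\min_{\omega\in\mathcal N_R^C}(x-X_\omega(R))\to\infty$. We have $\rho=o(h_C)$ and $h\sim h_C\xi$ at infinity. So by \eqref{eq:tail} and \eqref{eq:Z}, the upper and lower limits in $t$ of $-\log\pi_2$ both converge a.s.\ to $c_C(f)Ze^{-\theta x}$ as $R\to\infty$.

By bounded convergence, $u_i(t,m(t)+x)$ converges to $U_i(x)$, where
\[
1-U_i(x)=\E_i\Big(e^{-c_C(f)Ze^{-\theta x}}\prod_{\omega\in\mathcal B:\ m_D=m}\big(1-U_{i(\omega)}(x-X_\omega(\tau_\omega))\big)\Big).
\]
The convergence is locally uniform by equicontinuity. The processes issued from the particles of $\mathcal B$ are independent, conditionally on the class $C$ and on $\mathcal B$. Inserting the formula of (B) for the later classes therefore gives it for $C$.

If $c_C(f)>0$, the equivalent of $U_C$ follows from \eqref{eq:tail}. By the formula, $U_C$ is then positive everywhere. If $C$ is not slow and $c_C(f)$ is zero or undefined, some $D\succ C$ has $m_D=m$ and $U_D>0$. Founders of $D$ appear with positive probability, so again $U_C>0$.
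\end{proof}

\subsection{The trace of an emitting class}

\begin{proof}[Proof of (D)]
Recall that $r=\theta$ and $g>p'$. In particular $p'=-\infty$ if $\theta a_C\le-1$.

\emph{The case $\theta a_C<-1$.} By Lemmas~\ref{lem:W} and~\ref{lem:pos}, we have $d(t)\lessapprox(1+t)^{-1-\epsilon}$ on $[0,T]$, and
\[
\int_0^{T_0}d(t)\dd t=W(L)+o(1)\longrightarrow W(\infty)>0 .
\]
The times in $[0,T_0]$ thus contribute $T^{n-1}(\Gamma^\infty W(\infty)+o(1))$ to $\Gamma*d(t)$. The later times contribute $\lessapprox T^{n-1}T_0^{-\epsilon}$. Since $\psi$ is integrable, (D) follows.

\emph{The case $\theta a_C\ge-1$.} Then $p''\le p'<g=1+\theta a_C$, so Lemma~\ref{lem:inner} applies. Let $V(x)=e^{\theta x}U_C(x)$, which is positive by (B). We use \eqref{eq:dec} with $t\in[T_0,T]$, $y=L$ and $\ell=m(t)+A$. By Lemma~\ref{lem:Phi}, $I_2=o(\psi(t))$.

In $I_1$, we have $w(t-s,\ell)=\psi(t)(V(A)+o(1))$ uniformly in $s\le\sqrt t$, by (B). The mass of $q^\downarrow_{L-\ell}$ on $[0,\sqrt t]$ tends to $\Pi$. The range $s>\sqrt t$ contributes $o(\psi(t))$, by \eqref{eq:local} and \eqref{eq:apriori}. Therefore
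\begin{equation}\label{eq:trace}
\limsup_{T\to\infty}\sup_{t\in[T_0,T]}\big|d(t)/\psi(t)-\Pi V(A)\big|\lesssim e^{-\epsilon A}.
\end{equation}
It follows that $\Pi V(A)$ converges as $A\to\infty$. As $\Pi$ is positive, $V$ is bounded on $[0,\infty)$.

Passing to the limit in \eqref{eq:w} gives $\A V=-F$, where $F(x)=\lim_t(\sS-\sN)(t,m(t)+x)/\psi(t)$. By \eqref{eq:S} and $\sN\lesssim\nu$, we have $F\lesssim e^{-\epsilon x}$. By \eqref{eq:N} and (A), we have $F\ge-ce^{-\epsilon x}|V|$. So Lemma~\ref{lem:pos} shows that $V(\infty)$ is positive, and \eqref{eq:trace} yields
\begin{equation}\label{eq:trace2}
d(t)=\psi(t)(V(\infty)+o(1))\quad\text{uniformly on }[T_0,T].
\end{equation}

Next we check that $\int_0^{T_0}(|d|+\psi)=o(\int_0^T\psi)$. If $\theta a_C>-1$, this follows from \eqref{eq:apriori}, since $T_0=T^{o(1)}$. If $\theta a_C=-1$, integrate \eqref{eq:duh} over $t\le T_0$ with $\ell=0$ and $y=L$, and drop $\sN$. Using $\sS\lesssim\nu$, and \eqref{eq:apriori} with horizon $T_0$, we get
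\[
\int_0^{T_0}d(t)\dd t\lesssim1+\int_0^{T_0}\big(|w(t,0)|+\psi(t)\big)\dd t\lesssim(\log T_0)^c=o(\log T),
\]
whereas $\int_0^T\psi\ge c'\log T$ with $c'>0$.

Finally, $\psi$ is regularly varying with index at least $-1$, and is not integrable. By Karamata's theorem, $\Gamma*\psi(t)=T^{n-1}(\int_0^T\psi)(c\,\Gamma^\infty+o(1))$ for $t\sim T$, with $c>0$. With \eqref{eq:trace2}, this proves (D) and completes the induction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pp}

Let $\phi\ne0$ be continuous, non-negative and compactly supported. The initial data $f_j(y)=(1-e^{-\phi(-y)})\mathbf 1_{j\in\mathcal J}$ are admissible. We write $c_D(\phi)$ and $U^\phi$ for the corresponding constants and limits. By Theorem~\ref{thm:pde},
\begin{equation}\label{eq:laplace}
\lim_{t\to\infty}\E_ie^{-\langle\mathcal E_t,\phi(\cdot-x)\rangle}=\E_i\exp\Big(-\sum_{D\text{ leading}}c_D(\phi)Z_De^{-l_Dx}\Big).
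\end{equation}

\paragraph{Convergence.}
The solution $u$ is monotone in $f$ and commutes with translations. Let $f^*_j(y)=\min(1,e^{-\vartheta y})$ for all $j$. The data attached to $\eta\phi$ lie below $f^*(\cdot+s_\eta)$, where $s_\eta\to\infty$ as $\eta\to0$. By (A), the right side of \eqref{eq:laplace} for $\eta\phi$ tends to $1$ as $\eta\to0$. So $\langle\mathcal E_t,\phi\rangle$ converges in law to a finite variable for every $\phi$. This implies that $\mathcal E_t$ converges in law to a point process, under each $\P_i$ \cite[Chapter 4]{Kal}. Applying (A) with $f_j=\mathbf 1_{(-\infty,0)}$ gives $\P(M_t-m_t>x)\lesssim e^{-zx}$ for some $z>0$, uniformly in large $t$. Hence the maximum converges jointly with $\mathcal E_t$.

\paragraph{Identification of the limit.}
The argument is close to Maillard's characterisation of exponentially stable point processes \cite{Mai}. Let $D$ be leading, $i\in D$ and $\theta=l_D$. By (B),
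\[
c_D(\phi)=\lim_{x\to\infty}\frac{U^\phi_i(x)\,e^{\theta x}}{\xi_ih_D(x)} .
\]
Thus $c_D(f)$ is monotone in $f$, we have $c_D(\phi(\cdot+z))=e^{\theta z}c_D(\phi)$, and $c_D(\eta\phi)\to0$ as $\eta\to0$.

Choose $x_n\to\infty$ with $n\xi_ih_D(x_n)e^{-\theta x_n}\to1$. Superpose $n$ independent copies of the limit of $\mathcal E_t$ under $\P_i$, each translated by $-x_n$. The Laplace functional of this superposition is $(1-U_i^\phi(x_n))^n$, which tends to $e^{-c_D(\phi)}$. So $e^{-c_D(\phi)}$ is the Laplace functional of an infinitely divisible point process. By the cluster representation \cite[Chapter 3]{Kal}, there is a unique measure $\Lambda$ on non-zero point measures such that
\[
c_D(\phi)=\int\big(1-e^{-\langle\mathcal P,\phi\rangle}\big)\Lambda(\dd\mathcal P).
\]
By uniqueness, translation by $z$ maps $\Lambda$ to $e^{\theta z}\Lambda$. Letting $\phi$ increase to $\infty\cdot\mathbf 1_{(0,\infty)}$, we find that $c_D:=\Lambda(\max\mathcal P>0)\le c_D(f^*)<\infty$. Also $c_D>0$, since $\Lambda\ne0$.

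For any measurable set $\mathcal O$ of point measures, translation now gives
\[
\Lambda(\max\mathcal P>z,\ \mathcal P^\circ\in\mathcal O)=e^{-\theta z}\Lambda(\max\mathcal P>0,\ \mathcal P^\circ\in\mathcal O),
\]
where $\mathcal P^\circ$ is $\mathcal P$ seen from its rightmost atom, which exists $\Lambda$-a.e. So $(\max\mathcal P,\mathcal P^\circ)$ has distribution $c_D\theta e^{-\theta z}\dd z\otimes\mathfrak D_D$ under $\Lambda$, for some probability $\mathfrak D_D$. Hence $e^{-c_D(\phi)Z_D}$ is the conditional Laplace functional of a $\mathrm{DPPP}(c_DZ_D\theta e^{-\theta z}\dd z,\mathfrak D_D)$. Then \eqref{eq:laplace} identifies $\mathcal E_\infty$.

\paragraph{The shifts.}
Let $\bar Z=\sum_{D\text{ leading}}Z_D$. It is a.s.\ finite, because $U_1(x)\to0$ as $x\to\infty$. Since $U_I$ is positive, $q=\max_{i\in I}\P_i(\bar Z=0)<1$. If $\bar Z=0$, then the same variable vanishes for the process issued from each particle of $\mathcal N_t^I$. So $\P(\bar Z=0)\le\E(q^{\#\mathcal N_t^I})$. As $\#\mathcal N_t^I\to\infty$ a.s.\ on survival, the same conditioning gives $\P(\bar Z=0,\ I\text{ survives})=0$.

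\paragraph{Totally ordered classes.}
Suppose that the classes are totally ordered, and that $D\prec D'$ are both leading. Put $\theta=l_D$. The class $D'$ is not slow, so $D$ is not in the Bramson case. Hence $1+\theta a=p'_D=n_{DE}+g_E$ for some $E\succ D$ with $r_E=\theta$, and $n_{DE}>0$.

If $l_{D'}=\theta$, then $1+\theta a$ equals $-\frac12$ or $p'_{D'}$. Both are smaller than $p'_D$, by \eqref{eq:exp}. If $l_{D'}>\theta$, then $E\prec D'$, so $a_E\ge a$ and $g_E\ge1+\theta a$. Each case is a contradiction, so there is only one leading class. \qed

\end{document}
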